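\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*),leftmargin=*}

\newcommand{\cA}{\mathscr{A}}\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}\newcommand{\cD}{\mathscr{D}}
\newcommand{\cM}{\mathscr{M}}\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}\newcommand{\cU}{\mathscr{U}}
\newcommand{\cX}{\mathscr{X}}\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\Cat}{\mathscr{C}\mathrm{at}}\newcommand{\Opd}{\mathscr{O}\mathrm{p}}
\newcommand{\PSh}{\mathrm{PSh}}\newcommand{\Env}{\mathrm{Env}}
\newcommand{\rMod}{\mathrm{rMod}}\newcommand{\BMod}{\mathrm{BMod}}
\newcommand{\Ass}{\mathrm{Ass}}\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Cosp}{\mathrm{Cosp}}\newcommand{\CMon}{\mathrm{CMon}}
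\newcommand{\Map}{\mathrm{Map}}\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Fun}{\mathrm{Fun}}\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\un}{\mathrm{un}}\newcommand{\col}{\mathrm{col}}
\newcommand{\rf}{\mathrm{rf}}\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{nconvention}{Convention}
\theoremstyle{remark}
\newtheorem*{nrem}{Remark}

\begin{document}

\title[Towers of operadic right-modules]{A short proof of the structure theorem for towers of operadic right-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

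\begin{abstract}
Krannich and Kupers based embedding calculus on a theorem about the tower of truncated right-modules over a unital $\infty$-operad, which describes its monoidal structure, its layers, its dependence on the operad, and its extension to Morita categories. We give a shorter proof of the entire theorem. Smoothing theory, previously deduced from the naturality of the layers, becomes an elementary statement about slice categories, and in turn implies this naturality. The layers are computed one fibre at a time, by an argument that treats right-modules and bimodules together.
\end{abstract}

\maketitle

The embedding calculus of Goodwillie and Weiss \cite{Weiss,GW} approximates a space of embeddings $M\hookrightarrow N$ by recording only what happens to finitely many disjoint discs in $M$. In the formulation of Boavida de Brito--Weiss \cite{BW}, its $k$th stage is a mapping space between presheaves on the $\infty$-category of disjoint unions of at most $k$ discs. Krannich and Kupers \cite{KK} showed that the formal properties of this tower persist when the framed little discs are replaced by any unital $\infty$-operad. They used this to construct a topological variant of the calculus, to compare it with the smooth one, and to extend both to bordism categories. All of this rests on Theorem~A of their paper, which we reprove here by a shorter route. We do not revisit its geometric applications.

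\subsection*{The tower of right-modules}
Let $\cO$ be an $\infty$-operad that is \emph{unital}, meaning that $\Mul_\cO(\varnothing;c)\simeq\ast$ for every colour $c$. The objects of its monoidal envelope $\Env(\cO)$ are finite tuples of colours; we call the length of a tuple its \emph{arity}. The tuples of arity at most $k$ span a full subcategory $\Env(\cO)_{\le k}$, and those of arity $1$ span the $\infty$-category of colours $\cO^\col$. For $1\le k\le\infty$ put
\[\rMod_k(\cO)\coloneqq\PSh(\Env(\cO)_{\le k}),\]
and let $\rMod^\un_k(\cO)$ be the full subcategory of \emph{unital} presheaves, those with $X(\varnothing)\simeq\ast$. We omit the index if $k=\infty$. For finite $k$ there are inclusions
\[\Env(\cO)_{\le k-1}\overset{\iota}{\lra}\Env(\cO)_{\le k}\overset{\nu}{\longleftarrow}\cO^\col\wr\Sigma_k,\]
where the wreath product consists of the tuples of arity $k$ and the morphisms that are bijective on indexing sets. Restriction and the two Kan extensions $\iota_!\dashv\iota^*\dashv\iota_*$ give
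\[\Lambda\coloneqq(\nu^*\iota_!\iota^*\to\nu^*\to\nu^*\iota_*\iota^*)\quad\text{and}\quad\Omega\coloneqq(\nu^*\iota_!\to\nu^*\iota_*).\]
Finally, a map $\varphi$ of unital $\infty$-operads is an \emph{operadic right-fibration} if $\Env(\varphi)$ is a right-fibration.

\begin{bigthm}[Krannich--Kupers]\label{thm:main}
Let $\cO$ be a unital $\infty$-operad and consider the tower of restriction functors
\begin{equation}\label{equ:tower}
\rMod^\un(\cO)\lra\cdots\lra\rMod^\un_2(\cO)\lra\rMod^\un_1(\cO).
\end{equation}
\begin{enumerate}[leftmargin=3.2cm]
\item[(Convergence)] It exhibits $\rMod^\un(\cO)$ as the limit of its finite stages.
\item[(Monoidality)] Day convolution makes it a tower of symmetric monoidal $\infty$-categories.
\item[(Naturality)] As such, it is functorial in maps of unital $\infty$-operads by left Kan extension.
\item[(First layer)] Its first stage is naturally equivalent to $\PSh(\cO^\col)$ with the cocartesian symmetric monoidal structure.
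\item[(Higher layers)] For $1<k<\infty$ there is a commutative diagram
\[\begin{tikzcd}
\rMod^\un_k(\cO)\rar{\Lambda}\dar&\PSh(\cO^\col\wr\Sigma_k)^{[2]}\dar{(0\le2)^*}\rar{\colim}&\cS^{[2]}\dar{(0\le2)^*}\\
\rMod^\un_{k-1}(\cO)\rar{\Omega}&\PSh(\cO^\col\wr\Sigma_k)^{[1]}\rar{\colim}&\cS^{[1]},
\end{tikzcd}\]
functorial in operadic right-fibrations by left Kan extension. The left square is always cartesian, and the right square is cartesian if $\cO^\col$ is an $\infty$-groupoid.
\item[(Smoothing theory)] Every operadic right-fibration $\varphi\colon\cO\to\cU$ induces for $1\le k\le\infty$ a pullback of symmetric monoidal $\infty$-categories
\[\begin{tikzcd}
\rMod^\un_k(\cO)\rar{\varphi_!}\dar&\rMod^\un_k(\cU)\dar\\
\PSh(\cO^\col)\rar{\varphi_!}&\PSh(\cU^\col).
\end{tikzcd}\]
\item[(Morita categories)] The Morita $(\infty,2)$-categories of the stages form a converging tower of symmetric monoidal $(\infty,2)$-categories, functorial in $\cO$, which gives back \eqref{equ:tower} on endomorphisms of the units. Its first stage is naturally equivalent to $\Cosp(\PSh(\cO^\col))^{(\infty,2)}$, and the smoothing theory squares induce natural pullbacks of symmetric monoidal $(\infty,2)$-categories. The assertions on higher layers hold for the $\infty$-categories of $1$-morphisms between any two objects $A$ and $B$, functorially in $(\cO,A,B)$.
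\end{enumerate}
\end{bigthm}

\noindent The last item spells out the analogues for Morita categories that are announced in \cite[Theorem A]{KK} and formulated in Section 4.6 loc.cit.; see Theorem~\ref{thm:layers} for the precise form of its final sentence.

\subsection*{Comparison with earlier proofs}
The proof in \cite{KK} passes through a decomposition theorem for presheaf categories (Theorem 3.8 loc.cit., by an argument of Ayala, Mazel-Gee, and Rozenblyum). This decomposition is made natural by means of Gray tensor products and lax limits, and smoothing theory is then deduced by induction along the tower. For bimodules, the mapping categories are first rewritten as presheaf categories and the hypotheses are checked anew. Haine, Ramzi, and Steinebrunner \cite[Section 5.4]{HRS} gave a second proof of the decomposition theorem, based on their computation of mapping spaces in pushouts of $\infty$-categories. We know of no other proof of the remaining steps. Our argument differs in four ways.
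\begin{enumerate}
\item \emph{Smoothing theory comes first.} An operadic right-fibration is classified by a presheaf that is right Kan extended from arity $1$, and the slice category over such a presheaf is a pullback. This uses neither the layers nor an induction.
\item \emph{Naturality of the layers is a consequence.} The Kan extensions $\iota_!Y$ and $\iota_*Y$ are the initial and terminal objects in the fibre of $\iota^*$ over $Y$. By smoothing theory $\varphi_!$ is an equivalence on these fibres, so it preserves both. This replaces Section 3.4.1 and Lemma 4.15 of \cite{KK}.
\item \emph{The layers are computed fibrewise.} We recognise each fibre of $\iota^*$ as an undercategory. The resulting criterion does not mention presheaves and applies directly to bimodules, so Section 3.3 and Lemma 4.25 loc.cit.\ are not needed, and Theorems 4.9, 4.13, 4.22, and 4.26 loc.cit.\ receive a single proof.
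\item \emph{Monoidality and naturality come from one localisation}, with no passage between lax and oplax monoidal functors.
\end{enumerate}

\begin{nrem}We assume no result of \cite{KK} or \cite{HRS}, but several ingredients originate elsewhere.
\begin{enumerate}
\item The three computations in $\Env(\cO)$ that we need (Lemmas \ref{lem:formulas} and \ref{lem:boundary}) are in substance those of Lemmas 4.1 and 4.4 and the proof of Theorem 4.9 in \cite{KK}. We also follow that work for convergence, the first layer, the square involving $\colim$, and the basic manipulations with bimodules. Condition \ref{enum:c} of Theorem~\ref{thm:decomposition} is an abstract form of the hypothesis of Theorem 3.8 loc.cit.
\item Describing a diagram by a factorisation of the map from its latching to its matching object is the classical Reedy induction; see \cite[A.2.9]{HTT} and \cite{Shulman}. For ordinary Reedy categories, the point of view that restriction is a fibration whose fibres consist of such factorisations is that of Cagne and Melli\`es \cite{CM}.
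\item Lemma~\ref{lem:complete} is the case $n=1$ of a statement proposed in \cite[Conjecture 2.5.21]{HMS}. For its counterpart for pointed bimodules, compare \cite[Section 8]{JFS} and \cite{GS}.
\end{enumerate}
\end{nrem}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Categorical preliminaries}\label{sec:prelim}
This section lists the general results that we quote and proves one lemma on Morita categories.

\begin{nconvention}
From now on, categories, groupoids, and operads are $\infty$-categories, $\infty$-groupoids, and $\infty$-operads as in \cite{HTT,HA}, and all notions are taken in their equivalence-invariant form. We leave universes implicit. We write $\cS$ for spaces, $y$ for Yoneda embeddings, $\cC^K$ for $\Fun(K,\cC)$, and $\CMon(\Cat)$ for symmetric monoidal categories; limits of the latter are computed in $\Cat$. We often use that full subcategories of the values of a diagram form a subdiagram as soon as each functor in the diagram preserves them.
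\end{nconvention}

\subsection{Presheaves and adjoints}
Let $\varphi\colon\cC\to\cD$ be a functor and write $\cC_{d/}\coloneqq\cC\times_\cD\cD_{d/}$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:kan} Left Kan extension makes $\PSh(-)$ a functor, and $\varphi_!X(d)$ is the colimit of $X$ over $(\cC_{d/})^\op$. Since right adjoints are cofinal \cite[4.1.3.1]{HTT}, one may replace $\cC_{d/}$ by any coreflective subcategory.
\item\label{P:day} Day convolution lifts $\PSh(-)$ to a functor on $\CMon(\Cat)$. It preserves colimits in each variable and makes $y$ symmetric monoidal \cite[4.8.1.8, 4.8.1.12]{HA}.
\item\label{P:rfib} If $\varphi$ is the right-fibration classified by $G\in\PSh(\cD)$, then $\varphi_!$ is equivalent to the projection $\PSh(\cD)_{/G}\to\PSh(\cD)$ \cite[Proposition 9.8]{GHN}. Thus $\varphi_!$ is a right-fibration and $\varphi_!(\ast)\simeq G$.
\item\label{P:mate} If the components of a natural transformation between $\Cat$-valued functors have right adjoints, and the Beck--Chevalley maps of all naturality squares are equivalences, then these right adjoints form a natural transformation \cite[4.7.4.18]{HA}.
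\end{enumerate}

\subsection{Symmetric monoidal structures}\label{sec:monoidal}
Consider the category of pairs $(\cC,W)$ of a category and a wide subcategory containing the equivalences, with the functors that preserve $W$ as morphisms. Localisation $(\cC,W)\mapsto\cC[W^{-1}]$ preserves finite products. It therefore gives a $\CMon(\Cat)$-valued functor on pairs in which $\cC$ is symmetric monoidal and $W$ is closed under $\otimes$, and $\cC\to\cC[W^{-1}]$ is natural and symmetric monoidal \cite[4.1.7.2, 4.1.7.4]{HA}. A functor with a fully faithful right adjoint is the localisation at the morphisms it inverts \cite[5.2.7.12]{HTT}.

A symmetric monoidal category is \emph{cocartesian} if its unit is initial and the resulting maps $X\to X\otimes Y\leftarrow Y$ form a coproduct. Forgetting $\otimes$ identifies the full subcategory of $\CMon(\Cat)$ on these with the category of categories with finite coproducts and functors preserving them (the dual of \cite[2.4.1.9]{HA}).

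\subsection{Monoidal envelopes}
The envelope \cite[2.2.4]{HA} is a symmetric monoidal category over the category $\Fin$ of finite sets, functorially in $\cO$. Its fibre over $S$ is $(\cO^\col)^S$, its product is disjoint union, and
\begin{equation}\label{equ:env}
\textstyle\Map\big((d_t)_{t\in T},(c_s)_{s\in S}\big)\simeq\bigsqcup_{\alpha\colon T\to S}\prod_{s\in S}\Mul_\cO\big((d_t)_{t\in\alpha^{-1}(s)};c_s\big).
\end{equation}
The words \emph{image}, \emph{surjective}, and \emph{bijective} refer to the underlying map $\alpha$. If $\cO$ is unital, the empty tuple is initial. For $c=(c_s)_{s\in S}$ and $S'\subseteq S$, the subtuple $c_{S'}$ then comes with an \emph{inclusion}
\[c_{S'}\simeq c_{S'}\otimes\varnothing\lra c_{S'}\otimes c_{S\setminus S'}\simeq c,\]
which is natural in $c\in(\cO^\col)^S$ and preserved by maps of unital operads. By \eqref{equ:env} and unitality, it has the following property.
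\begin{enumerate}[label=(I)]
\item\label{I} Composition with the inclusion identifies $\Map(d,c_{S'})$ with the union of those components of $\Map(d,c)$ whose image is contained in $S'$.
\end{enumerate}
We write $\Opd^\un$ for the category of unital operads and $\Opd^\rf$ for its wide subcategory of operadic right-fibrations.

\subsection{Bimodules and Morita categories}
For symmetric monoidal $\cC$, let $\Ass(\cC)$ and $\BMod(\cC)$ be the categories of associative algebras and of bimodules, and let $\BMod_{A,B}(\cC)$ be the fibre of $\BMod(\cC)\to\Ass(\cC)^2$ over $(A,B)$.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M:lim} The functors $\Ass$ and $\BMod$ preserve limits. Indeed, each has the form $\mathrm{Alg}_\cP$ for an operad $\cP$, and $\Map(K,\mathrm{Alg}_\cP(\cC))\simeq\Map_{\CMon(\Cat)}(\Env(\cP),\cC^K)$ for every category $K$.
\item\label{M:free} The forgetful functor $U\colon\BMod_{A,B}(\cC)\to\cC$ is conservative, and is an equivalence if $A=B=1$. It has a left adjoint $F$, whose unit is the map $X\to A\otimes X\otimes B$ given by the units of $A$ and $B$. If $\cC$ is presentable and $\otimes$ preserves colimits in each variable, then $\BMod_{A,B}(\cC)$ is presentable and $U$ preserves limits and colimits \cite[4.3.2, 4.3.3]{HA}.
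\item\label{M:alg} Suppose $\cC$ is \emph{compatible with geometric realisations}: they exist and $\otimes$ preserves them in each variable. Then there is a symmetric monoidal double category $\ALG(\cC)$, so in particular a Segal object in $\Cat$, with $\Ass(\cC)$ in degree $0$, $\BMod(\cC)$ in degree $1$, and relative tensor products as composition. It is natural in symmetric monoidal functors that preserve geometric realisations \cite[Section 4]{Haugseng}; see \cite[Section 5]{HaugsengRemarks} for the comparison with \cite[4.4]{HA}.
\item\label{M:cosp} If $\cC$ moreover has finite colimits and is cocartesian, then $\ALG(\cC)$ is naturally equivalent to the symmetric monoidal double category $\Cosp(\cC)$ of cospans \cite[Section 2.6]{HMS}.
\end{enumerate}
The $(\infty,2)$-category $\cD^{(\infty,2)}$ of a double category $\cD$ is formed in two steps \cite[Section 2.1]{HMS}. One first passes to the underlying $2$-fold Segal space, which preserves limits, and then completes. The second step does nothing if the Segal space $\cD^\simeq$ of levelwise cores is complete. The \emph{Morita $(\infty,2)$-category} of $\cC$ is $\ALG(\cC)^{(\infty,2)}$.

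\begin{lem}\label{lem:complete}
If $\cC$ is as in \ref{M:alg} and its unit is initial, then $\ALG(\cC)^\simeq$ is complete.
\end{lem}

\begin{proof}
Fix an algebra $B$. We must show that the space $E$ of pairs of an algebra $A$ and an invertible $(A,B)$-bimodule $M$ is contractible. Every algebra is initial among its left-modules and among its right-modules, being free on the unit. The equivalence $(-)\otimes_AM$ preserves initial objects, so $M$ is initial as a right $B$-module. In the same way it is initial as a left $A$-module.

An $(A,B)$-bimodule is a left $A$-module in right $B$-modules \cite[4.3.2.7]{HA}. The right $B$-module $B$ has endomorphism algebra $B$, since $\Map_B(X\otimes B,B)\simeq\Map_\cC(X,B)$, so actions on it are classified by algebra maps to $B$ \cite[4.7.1]{HA}. The space of pairs $(A,M)$ in which $M$ is initial as a right $B$-module is thus the space of algebra maps $f\colon A\to B$ with varying source, where $f$ corresponds to $f^*B$. If $f^*B$ is also initial as a left $A$-module, then the module map $f\colon A\to f^*B$ is an equivalence. Hence $E$ is a union of components of the contractible space of algebra equivalences with target $B$. It is nonempty since it contains $(B,B)$.
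\end{proof}

\begin{cor}\label{cor:limits}
Consider a cone of symmetric monoidal categories and functors as in \ref{M:alg} in which all units are initial. If it is a limit cone in $\Cat$, then $\ALG(-)^{(\infty,2)}$ takes it to a limit cone of symmetric monoidal $(\infty,2)$-categories.
\end{cor}

\begin{proof}
By \ref{M:lim} and the Segal condition we get a limit cone of double categories, hence one of $2$-fold Segal spaces. These are already complete by Lemma~\ref{lem:complete}.
\end{proof}

\section{A fibrewise decomposition result}\label{sec:decomposition}
In this section we construct the layer square in an abstract setting and give a criterion for it to be cartesian.

\begin{dfn}\label{dfn:span}
A \emph{layer span} is a diagram of categories $\cY\xleftarrow{p}\cX\xrightarrow{q}\cZ$ in which $p$ has a fully faithful left adjoint $L$ and a fully faithful right adjoint $R$. A \emph{map of layer spans} is a map of diagrams whose square involving the functors $p$ is cartesian.
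\end{dfn}

Call a morphism of $\cX$ \emph{vertical} if $p$ inverts it. By adjunction,
\begin{equation}\label{equ:local}
\Map_\cX(X,X')\overset{\simeq}{\lra}\Map_\cY(pX,pX')\quad\text{if }X\in\mathrm{im}(L)\text{ or }X'\in\mathrm{im}(R).
\end{equation}
In particular, $LY$ is initial and $RY$ is terminal in the fibre $\cX_Y$ of $p$ over $Y$, and there is a unique map $LY\to RY$ in this fibre.

\begin{thm}\label{thm:decomposition}\leavevmode
\begin{enumerate}
\item\label{enum:square} Every layer span gives rise to a commutative square
\[\begin{tikzcd}
\cX\rar{\Lambda}\dar[swap]{p}&\cZ^{[2]}\dar{(0\le2)^*}\\
\cY\rar{\Omega}&\cZ^{[1]}
\end{tikzcd}\]
with $\Lambda=(qLp\to q\to qRp)$ and $\Omega=(qL\to qR)$, functorially in maps of layer spans.
\item\label{enum:cartesian} This square is cartesian if the following conditions hold.
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{enum:a} $\cX$ and $\cZ$ have finite limits and colimits, and $q$ preserves pushouts and has a left adjoint $Q$.
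\item\label{enum:b} The functors $p$ and $q$ are jointly conservative.
\item\label{enum:c} For every $Z\in\cZ$, the unit of $Q\dashv q$ and the counit of $L\dashv p$ induce an equivalence $Z\sqcup qLpQZ\to qQZ$.
\end{enumerate}
\end{enumerate}
\end{thm}

\noindent The second part relies on the following lemma, an elementary case of monadicity.

\begin{lem}\label{lem:under}
Let $g\colon\cA\to\cB$ be a conservative, pushout-preserving functor between finitely cocomplete categories, with a left adjoint $f$. Write $0\in\cA$ for the initial object. If the unit and the map $0\to fB$ induce an equivalence $B\sqcup g0\to gfB$ for every $B\in\cB$, then the induced functor $\bar g\colon\cA\to\cB_{g0/}$ is an equivalence.
\end{lem}

\begin{proof}
The functor $\bar g$ has the left adjoint $\bar f(g0\to B)=fB\sqcup_{fg0}0$, whose unit is the bottom row of
\[\begin{tikzcd}[row sep=0.5cm]
g0\rar\dar&gfg0\rar\dar&g0\dar\\
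B\rar&gfB\rar&g\bar fB.
\end{tikzcd}\]
By hypothesis the unit $\id\to gf$ is the inclusion $\id\to\id\sqcup g0$, so the left square is a pushout. The right square is one because $g$ preserves pushouts. The top row composes to the identity, so the bottom row composes to an equivalence. Thus $\bar g$ is conservative and has a fully faithful left adjoint, so it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
We begin with \ref{enum:square}. The pullback $\cX^{[n]}\times_{\cY^{[n]}}\cY$ along the constant diagrams is the full subcategory of $\cX^{[n]}$ on the chains $X_0\to\cdots\to X_n$ of vertical maps. For $n=1,2$, let $\cX_{[n]}$ be its full subcategory on the chains that start at an initial and end at a terminal object of their fibre. There is a commutative diagram
\begin{equation}\label{equ:chains}
\begin{tikzcd}
\cX\dar[swap]{p}&\cX_{[2]}\lar[swap]{\ev_1}\rar{q}\dar{(0\le2)^*}&\cZ^{[2]}\dar{(0\le2)^*}\\
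\cY&\cX_{[1]}\lar[swap]{\pr}\rar{q}&\cZ^{[1]}.
\end{tikzcd}
\end{equation}
Without the condition on the ends of the chains, this diagram is functorial in all maps of spans. A map of layer spans is an equivalence on the fibres of $p$, so it respects that condition. Hence \eqref{equ:chains} is functorial in maps of layer spans.

We claim that $\ev_1$ and $\pr$ are equivalences. They have the sections $X\mapsto(LpX\to X\to RpX)$ and $Y\mapsto(LY\to RY)$, so it is enough to show that they are fully faithful. For two chains $X_\bullet$ and $X'_\bullet$, put $H_{ij}\coloneqq\Map(X_i,X'_j)$. The space of maps between them is
\[H_{00}\times_{H_{01}}H_{11}\times_{H_{12}}H_{22}\ \text{ if }n=2,\qquad H_{00}\times_{H_{01}}H_{11}\ \text{ if }n=1.\]
If $n=2$, then $H_{00}\to H_{01}$ and $H_{22}\to H_{12}$ are equivalences by \eqref{equ:local}, which leaves $H_{11}$. If $n=1$, then $H_{11}\to H_{01}$ is an equivalence, which leaves $H_{00}\simeq\Map(pX_0,pX'_0)$. This proves the claim, and inverting $\ev_1$ and $\pr$ gives the required square.

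\medskip

\noindent To prove \ref{enum:cartesian}, we first reduce to fibres. By adjunction, a morphism $X\to X'$ is $p$-cartesian if and only if $X\to X'\times_{RpX'}RpX$ is an equivalence. As $p$ preserves pullbacks, it is a cartesian fibration: a map $Y\to pX'$ lifts to $X'\times_{RpX'}RY\to X'$. The same reasoning applies to $(0\le2)^*$ and its right adjoint $(a\to b)\mapsto(a\to b=b)$, so this is a cartesian fibration whose cartesian morphisms are those that restrict to a pullback square on $\{1\le2\}$. Since $q$ preserves pullbacks, $\Lambda$ preserves cartesian morphisms. By \cite[2.4.4.4]{HTT} it suffices to show, for each $Y$, that the functor on fibres
\begin{equation}\label{equ:fibre}
\cX_Y\lra(\cZ_{/qRY})_{qLY/},\qquad X\longmapsto(qLY\to qX\to qRY)
\end{equation}
is an equivalence. We do so by applying Lemma~\ref{lem:under} to
\[g\colon\cX_Y\simeq(\cX_Y)_{/RY}\lra\cX_{/RY}\overset{q}{\lra}\cZ_{/qRY}.\]
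The first arrow identifies $\cX_Y$ with the full subcategory of vertical maps to $RY$. This subcategory is closed under pushouts because $p$ preserves them. So $g$ preserves pushouts by \ref{enum:a}, and it is conservative by \ref{enum:b}.

The first arrow has the left adjoint $X\mapsto X\sqcup_{LpX}LY$, formed along $LpX\to LpRY\simeq LY$. Indeed, applying $p$ shows that this pushout lies in $\cX_Y$, and by \eqref{equ:local} the spaces of maps over $RY$ from $LpX$ and from $LY$ to an object of $\cX_Y$ are contractible. The second arrow has a left adjoint induced by $Q$. Thus $g$ has the left adjoint $fZ=QZ\sqcup_{LpQZ}LY$, and \ref{enum:c} gives
\[gfZ\simeq qQZ\sqcup_{qLpQZ}qLY\simeq Z\sqcup qLY,\]
with the summands included by the unit and by $g(LY\to fZ)$. This is the hypothesis of Lemma~\ref{lem:under}, so \eqref{equ:fibre} is an equivalence.
\end{proof}

\section{The tower of right-modules}\label{sec:tower}
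We now prove Theorem~\ref{thm:main}. We construct the symmetric monoidal tower (Section~\ref{sec:construction}), identify its first layer (Section~\ref{sec:first}), prove smoothing theory (Section~\ref{sec:smoothing}), and then treat the higher layers (Section~\ref{sec:higher}). All operads are unital.

\subsection{Monoidality and naturality}\label{sec:construction}

\begin{thm}\label{thm:tower}\leavevmode
\begin{enumerate}
\item The tower $\rMod_\bullet(\cO)$ lifts to a converging tower in $\CMon(\Cat)$, given by Day convolution for $\bullet=\infty$ and functorial in $\cO\in\Opd^\un$ by left Kan extension. In every stage, $\otimes$ preserves colimits in each variable, and for $c=(c_s)_{s\in S}$ we have, naturally in $X$ and $Y$,
\begin{equation}\label{equ:day}
\textstyle(X\otimes Y)(c)\simeq\bigsqcup_{S=S'\sqcup S''}X(c_{S'})\times Y(c_{S''}).
\end{equation}
\item The unital right-modules form a converging symmetric monoidal subtower, functorially in $\cO$. Its categories and functors, including the functors $\varphi_!$, are as in \ref{M:alg}, and its units are initial.
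\end{enumerate}
\end{thm}

\noindent The proof uses two computations in the untruncated category.

\begin{lem}\label{lem:formulas}\leavevmode
\begin{enumerate}
\item Day convolution on $\rMod(\cO)$ satisfies \eqref{equ:day}.
\item For a map $\varphi\colon\cO\to\cU$, the space $\varphi_!X(d)$ is naturally the colimit of $X(c)$ over the surjections $d\to\varphi(c)$. In particular, it only involves values of $X$ in arities at most that of $d$, and $\varphi_!X(\varnothing)\simeq X(\varnothing)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $y(c)\simeq y(c_{S'})\otimes y(c_{S''})$, tensoring maps out of representables defines a natural map from right to left in \eqref{equ:day}. Both sides preserve colimits in $X$ and in $Y$, and for representables the map is an equivalence by \eqref{equ:env}.

For the second part, let $(c,u\colon d\to\varphi(c))$ be an object of $\Env(\cO)_{d/}$ and let $S'$ be the image of $u$. By \ref{I}, $u$ factors uniquely through a surjection $u'\colon d\to\varphi(c_{S'})$. If $v$ is surjective, then any morphism $(b,v)\to(c,u)$ has image $S'$, so by \ref{I} for $\cO$ and $\cU$ it factors uniquely through $(c_{S'},u')$. The surjections thus form a coreflective subcategory of $\Env(\cO)_{d/}$, and \ref{P:kan} applies.
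\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Let $W_k$ be the class of maps in $\rMod(\cO)$ that are equivalences in arities $\le k$. Restriction to $\rMod_k(\cO)$ has a fully faithful right adjoint, so the tower is that of the localisations $\rMod(\cO)[W_k^{-1}]$. By Lemma~\ref{lem:formulas}, $W_k$ is closed under $\otimes$ and preserved by all $\varphi_!$. By \ref{P:day} and Section~\ref{sec:monoidal}, the assignment
\[(\cO,k)\longmapsto\rMod(\cO)[W_k^{-1}]\]
is therefore a $\CMon(\Cat)$-valued functor in both variables. For fixed $k$ this functoriality is that of left Kan extension, since the natural composite
\[\PSh(\Env(\cO)_{\le k})\lra\PSh(\Env(\cO))\lra\PSh(\Env(\cO))[W_k^{-1}]\]
of left Kan extension and localisation is an equivalence. Restriction is symmetric monoidal and has a colimit-preserving section, so the claims on $\otimes$ pass from $k=\infty$ to all $k$. The tower converges because $\Env(\cO)$ is the filtered union of the $\Env(\cO)_{\le k}$ and $\Fun((-)^\op,\cS)$ takes colimits to limits.

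Evaluation at $\varnothing$ preserves colimits, sends the unit $y(\varnothing)$ to a point and $\otimes$ to $\times$, and is unchanged by restriction and by $\varphi_!$. So the unital right-modules form a symmetric monoidal subcategory that is closed under geometric realisations, and restriction and $\varphi_!$ both preserve and detect unitality. The unit is initial in this subcategory by the Yoneda lemma. This gives the second part.
\end{proof}

Restriction to the wreath product is natural as well, in the two cases we need.

\begin{lem}\label{lem:nu}
For finite $k$, the functors $\nu^*\colon\rMod_k(\cO)\to\PSh(\cO^\col\wr\Sigma_k)$ form a natural transformation on $\Opd^\rf$. For $k=1$ they form one on all of $\Opd^\un$.
\end{lem}

\begin{proof}
The left adjoints $\nu_!$ are natural, so by \ref{P:mate} we need to show that $\varphi_!\nu^*X(d)\to\nu^*\varphi_!X(d)$ is an equivalence for $d$ of arity $k$. This is the map of colimits induced by
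\[(\cO^\col\wr\Sigma_k)_{d/}\lra(\Env(\cO)_{\le k})_{d/}.\]
For $k=1$ this functor is an equivalence, as there is no map $d\to\varnothing$. If $\varphi$ is an operadic right-fibration, then lifting the morphisms $d\to\varphi(c)$ exhibits the fibre $\varphi^{-1}(d)$ as a coreflective subcategory of both sides, and we conclude by \ref{P:kan}.
\end{proof}

\subsection{The first layer}\label{sec:first}
Write $j\colon\cO^\col\to\Env(\cO)_{\le k}$ for the full inclusion. By \ref{I}, the inclusions $c_s\to c$ give $j^*y(c)\simeq\bigsqcup_{s}y(c_s)$. The unit $X\to j_*j^*X$ is thus given at $c=(c_s)_{s\in S}$ by the restriction map
\begin{equation}\label{equ:product}
\textstyle X(c)\lra\prod_{s\in S}X(c_s).
\end{equation}

\begin{thm}[The first layer]\label{thm:first}
Restriction along $j$ is a natural symmetric monoidal equivalence from $\rMod^\un_1(\cO)$ to $\PSh(\cO^\col)$ with the cocartesian structure.
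\end{thm}

\begin{proof}
For $k=1$, the maps \eqref{equ:product} are all equivalences exactly if $X$ is unital. So $\rMod_1^\un(\cO)$ is the image of the fully faithful functor $j_*$, and $j^*$ restricts to an equivalence on it. This is natural by Lemma~\ref{lem:nu}. The unit is initial and \eqref{equ:day} reads $(X\otimes Y)(c)\simeq X(c)\sqcup Y(c)$ for a colour $c$, so the structure is cocartesian. By Section~\ref{sec:monoidal}, the natural equivalence lifts uniquely to $\CMon(\Cat)$.
\end{proof}

\subsection{Smoothing theory}\label{sec:smoothing}

\begin{thm}[Smoothing theory]\label{thm:smoothing}
Let $\varphi\colon\cO\to\cU$ be an operadic right-fibration and let $1\le\ell\le k\le\infty$. Then
\[\begin{tikzcd}[row sep=0.5cm]
\rMod_k(\cO)\rar{\varphi_!}\dar&\rMod_k(\cU)\dar\\
\rMod_\ell(\cO)\rar{\varphi_!}&\rMod_\ell(\cU)
\end{tikzcd}\]
is a pullback in $\CMon(\Cat)$, and so is the square of unital right-modules.
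\end{thm}

\begin{proof}
All four functors preserve and detect unitality, so the second claim follows from the first, which we may check in $\Cat$. By Lemma~\ref{lem:nu} for $k=1$ and the pasting law, it suffices to treat, for each $k$, the square whose bottom row is $\PSh(\cO^\col)\to\PSh(\cU^\col)$ and whose vertical functors are $j^*$.

Both rows of this square are right-fibrations by \ref{P:rfib}. For a right-fibration $\psi\colon\cA\to\cB$ whose source has a terminal object $\ast$, there are canonical equivalences $\cA\simeq\cA_{/\ast}\simeq\cB_{/\psi(\ast)}$ over $\cB$. As $j^*$ preserves terminal objects, the square therefore takes the form
\[\begin{tikzcd}[row sep=0.5cm]
\rMod_k(\cU)_{/G}\rar\dar[swap]{j^*}&\rMod_k(\cU)\dar{j^*}\\
\PSh(\cU^\col)_{/j^*G}\rar&\PSh(\cU^\col),
\end{tikzcd}\]
where $G=\varphi_!(\ast)$ classifies $\Env(\cO)_{\le k}\to\Env(\cU)_{\le k}$. On horizontal fibres it induces the maps
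\[\Map(X,G)\lra\Map(j^*X,j^*G)\simeq\Map(X,j_*j^*G),\]
so it is cartesian if \eqref{equ:product} is an equivalence for $G$. Since $\Env(\varphi)$ lies over $\Fin$, the space $G(c)$ is the fibre of $(\cO^\col)^S\to(\cU^\col)^S$ over $c$, which is $\prod_sG(c_s)$. Restriction along $c_s\to c$ is the projection to the $s$th factor, because for $\tilde c$ over $c$ the natural inclusion $\tilde c_s\to\tilde c$ is a lift of $c_s\to c$.
\end{proof}

\subsection{The higher layers}\label{sec:higher}
Fix $1<k<\infty$. We work with bimodules from the start. Let $\cT\to\Opd^\rf$ be the left-fibration classified by $\cO\mapsto(\Ass(\rMod_k^\un(\cO))^\simeq)^2$. Its objects are triples $(\cO,A,B)$, and its morphisms are operadic right-fibrations $\varphi$ together with algebra equivalences $\varphi_!A\simeq A'$ and $\varphi_!B\simeq B'$. Taking the fibre of $\BMod\to\Ass^2$ over the tautological pair of algebras and its restriction defines functors on $\cT$
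\[\cM_\ell\coloneqq\BMod_{A,B}(\rMod_\ell(\cO))\quad\text{for }\ell\in\{k-1,k\}.\]
By Theorem~\ref{thm:tower} and Lemma~\ref{lem:nu}, these fit into a span of functors on $\cT$
\begin{equation}\label{equ:span}
\cM_{k-1}\xleftarrow{\ p\ }\cM_k\xrightarrow{\ q=\nu^*U\ }\PSh(\cO^\col\wr\Sigma_k),
\end{equation}
where $p$ is induced by $\iota^*$.

\begin{thm}[The higher layers]\label{thm:layers}
The diagram \eqref{equ:span} is a layer span. The resulting diagram
\[\begin{tikzcd}
\cM_k\rar{\Lambda}\dar[swap]{p}&\PSh(\cO^\col\wr\Sigma_k)^{[2]}\dar{(0\le2)^*}\rar{\colim}&\cS^{[2]}\dar{(0\le2)^*}\\
\cM_{k-1}\rar{\Omega}&\PSh(\cO^\col\wr\Sigma_k)^{[1]}\rar{\colim}&\cS^{[1]}
\end{tikzcd}\]
is functorial on $\cT$. Its left square is cartesian, and so is its right square if $\cO^\col$ is a groupoid. These assertions on the diagram remain true after restricting its left column to bimodules in $\rMod^\un_\bullet(\cO)$.
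\end{thm}

\noindent The one computation needed is the following. Write $\partial X\coloneqq\iota_!\iota^*X$.

\begin{lem}\label{lem:boundary}
For $Z\in\PSh(\cO^\col\wr\Sigma_k)$, the map $Z\sqcup\nu^*\partial\nu_!Z\to\nu^*\nu_!Z$ given by the unit and the counit is an equivalence.
\end{lem}

\begin{proof}
Both sides preserve colimits, so we may assume that $Z$ is represented by a tuple $c=(c_s)_{s\in S}$ of arity $k$. Then $\nu_!Z=y(c)$, and $Z\subset\nu^*y(c)$ consists of the bijections to $c$. Let $N\subset y(c)$ be the subpresheaf of non-surjections. A map between sets of size $k$ is either bijective or non-surjective, so $\nu^*y(c)\simeq Z\sqcup\nu^*N$. It remains to identify $N\to y(c)$ with the counit $\partial y(c)\to y(c)$.

This map is an equivalence in arities $<k$, so we only have to show that $N$ lies in the image of $\iota_!$. Now $N$ is the colimit of $y(d)$ over the category of non-surjections $d\to c$. By \ref{I}, passing to images reflects this category onto its full subcategory of inclusions $c_{S'}\to c$ with $S'\subsetneq S$, which is therefore cofinal. Hence $N$ is a colimit of representables of arity $<k$, and lies in the image of $\iota_!$.
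\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
\emph{The adjoints.} Since $Up\simeq\iota^*U$, the functor $p$ preserves limits and colimits by \ref{M:free}. It thus has adjoints $L\dashv p\dashv R$ \cite[5.5.2.9]{HTT}, and $LF\simeq F\iota_!$. As $\iota^*$ is monoidal, the Beck--Chevalley map $F\iota^*\to pF$ is an equivalence, as one sees by applying $U$. Passing to right adjoints, so is the Beck--Chevalley map $UR\to\iota_*U$. The latter identifies the image under $U$ of the counit $pR\to\id$ with the counit $\iota^*\iota_*U\to U$, which is an equivalence. So $R$ is fully faithful. Then $L$ is too, since $\id\to pL$ arises from $pR\to\id$ by passing to left adjoints.

\medskip

\noindent\emph{Functoriality.} By Theorem~\ref{thm:smoothing} and \ref{M:lim}, every morphism in $\cT$ induces a cartesian square between the functors $p$, so a map of layer spans. The left square is thus functorial by Theorem~\ref{thm:decomposition}~\ref{enum:square}. The right square is functorial because $\colim$ is left Kan extension along $\cO^\col\wr\Sigma_k\to\ast$.

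\medskip

\noindent\emph{The left square.} We check the conditions of Theorem~\ref{thm:decomposition}~\ref{enum:cartesian}. Condition \ref{enum:a} holds with $Q=F\nu_!$ by \ref{M:free}. Condition \ref{enum:b} holds because $U$ is conservative and $\iota$ and $\nu$ are jointly essentially surjective. For \ref{enum:c}, put $X=\nu_!Z$. The map $F\partial X\to FX$ is vertical since $pF\simeq F\iota^*$, and its source lies in the image of $L$ since $F\iota_!\simeq LF$. It is therefore the counit $LpQZ\to QZ$, and $q$ sends it to the bottom row of
\[\begin{tikzcd}[row sep=0.5cm]
\nu^*\partial X\rar\dar&\nu^*X\dar\\
\nu^*(A\otimes\partial X\otimes B)\rar&\nu^*(A\otimes X\otimes B),
\end{tikzcd}\]
whose columns come from the unit of $F\dashv U$. Evaluate at a tuple $c$ of arity $k$ and expand the bottom row by \eqref{equ:day}. As $A(\varnothing)\simeq B(\varnothing)\simeq\ast$, each column is the inclusion of the summand in which all of $c$ is assigned to the middle factor. In the other summands the middle factor is evaluated in arity $<k$, where $\partial X\to X$ is an equivalence. So this square is a pushout, and \ref{enum:c} follows from Lemma~\ref{lem:boundary}.

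\medskip

\noindent\emph{The right square.} If $\cO^\col$ is a groupoid then so is $\cO^\col\wr\Sigma_k$, and $\colim$ is a right-fibration by \ref{P:rfib}. For any right-fibration $\cA\to\cB$, evaluation at the last vertex gives $\cA^{[n]}\simeq\cB^{[n]}\times_\cB\cA$. The map $(0\le2)\colon[1]\to[2]$ preserves last vertices, so the right square is cartesian.

\medskip

\noindent Finally, restriction and $\varphi_!$ preserve and detect unitality. The unital bimodules thus form a subdiagram of the left column which is pulled back from it, and the last claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Convergence, monoidality, and naturality are Theorem~\ref{thm:tower}, and the first layer is Theorem~\ref{thm:first}. Smoothing theory is Theorem~\ref{thm:smoothing} for $\ell=1$, combined with Theorem~\ref{thm:first}. The higher layers are the case $A=B=1$ of Theorem~\ref{thm:layers}, in which $U$ is a natural equivalence and $L$, $p$, $R$, $q$ become $\iota_!$, $\iota^*$, $\iota_*$, $\nu^*$.

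For the last item, the second part of Theorem~\ref{thm:tower} allows us to apply $\ALG(-)^{(\infty,2)}$ to the functor $\rMod_\bullet^\un(-)$. This gives a tower of symmetric monoidal $(\infty,2)$-categories, functorial on $\Opd^\un$. By Corollary~\ref{cor:limits} it converges, and the smoothing theory squares remain pullbacks. Its first stage is identified with cospans by Theorem~\ref{thm:first} and \ref{M:cosp}. Its categories of $1$-morphisms are $\BMod_{A,B}(\rMod_\bullet^\un(\cO))$. For $A=B=1$ these form the tower \eqref{equ:tower} by \ref{M:free}, and for all $A$ and $B$ their layers are described, functorially, by Theorem~\ref{thm:layers}.\qed

\end{document}
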